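\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{exa}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\pset}{\mathcal{P}}

\title{A short proof that weird numbers have bounded abundancy index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof that every natural number $n$ with $\sigma(n)>97n$ is a sum of distinct proper divisors of $n$. This simplifies and sharpens a theorem of Hisamoto, in which the constant is $633$.
\end{abstract}

\section{Introduction}

Write $\sigma(n)$ for the sum of the divisors of $n$. The ratio $\sigma(n)/n$ is the \emph{abundancy index} of $n$. We call $n$ \emph{semiperfect} if it is a sum of distinct proper divisors of itself, and \emph{weird} if it is not semiperfect although its index exceeds $2$.

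Benkoski and Erd\H{o}s \cite{BE} asked whether weird numbers have bounded index; this is Problem 825 in \cite{Bloom}. Larsen \cite{Larsen} showed in unpublished work that they do (see \cite[\S1]{WZ}). Hisamoto \cite[Theorem 1.1]{His} gave an elementary argument that every number of index larger than $633$ is semiperfect. We prove the following, which contains that statement.

\begin{thm}\label{main}
Every natural number $n$ with $\sigma(n)/n>97$ is semiperfect.
\end{thm}

\begin{rmk}
The proof also shows that $97$ can be replaced by $2+\varepsilon$ if all prime factors of $n$ are large enough in terms of $\varepsilon$; see Remark~\ref{rough}. As we recall it, Larsen proved this statement, using the circle method. We have not been able to consult his manuscript, and nothing below depends on it.
\end{rmk}

Here is the plan. We find a squarefree divisor $xUV$ of $n$, with $x$ prime, such that the sums of distinct divisors of $U$ include $x$ consecutive integers, while those of $V$ leave only short gaps. Each of these two properties survives multiplication by primes up to $x$, so $UV$ has both. The second property lets us approximate $xUV$ by a sum of divisors that are multiples of $x$, and the first lets us correct the error exactly.

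Several ideas come from \cite{His}: discarding the small primes, working in a dyadic interval that contains many prime factors of $n$, and obtaining consecutive integers from a repeated gap and a correction of residues. The simplification has three sources.
\begin{itemize}
\item We look for the repeated gap among products of two primes. The resulting progression is long enough at once, so Lemma~\ref{block} replaces \cite[Lemmas 3.5--3.7]{His}.
\item We use Lemma~\ref{lift} twice, with the roles of $U$ and $V$ exchanged. This avoids arranging the divisors in one slowly growing sequence.
\item We choose $x$ by maximizing one function, in the manner of Riesz's rising sun lemma. This replaces both the removal of thin dyadic intervals and the theory of conormal sets in \cite{His}.
\end{itemize}
The only result used without proof is an explicit form of Mertens' theorem, in the last step.

The following standard fact allows us to pass to a divisor of $n$.

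\begin{lma}\label{multiple}
Every multiple of a semiperfect number is semiperfect.
\end{lma}

\begin{proof}
Multiplication by $k$ takes distinct proper divisors of $m$ with sum $m$ to distinct proper divisors of $km$ with sum $km$.
\end{proof}

\section{Notation and examples}

The letters $p$ and $q$ denote primes, and intervals are intervals of real numbers. For sets $X,Y$ of real numbers and a real number $c$, the sets $X+Y$, $c+X$ and $cX$ are formed elementwise.

Let $S(m)$ be the set of all sums of distinct divisors of $m$. The empty sum $0$ and the divisor $m$ are both allowed. We shall work with inclusions of the form
\[
a+[0,H)\subset S(m)+[0,h).
\]
This says that every real number in $[a,a+H)$ can be rounded down to an element of $S(m)$ with error less than $h$. When $h=1$, it implies that every integer in $[a,a+H)$ belongs to $S(m)$.

\begin{exa}\label{split}
If $q\nmid m$, the divisors of $qm$ are the numbers $d$ and $qd$ with $d\mid m$, and these are all different. Hence
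\[
S(qm)=qS(m)+S(m).
\]
If moreover $qm=qs+s'$ with $s,s'\in S(m)$ and $s'>0$, then $qm$ is semiperfect. Indeed $s<m$, so the divisor $qm$ does not occur in this representation.
\end{exa}

\begin{exa}\label{extend}
If $0<c\le H$, then $\{0,c\}+[0,H)=[0,H+c)$.
\end{exa}

\section{Preliminaries}

The first lemma is a version, with an offset and an error, of the induction that Stewart \cite{Stewart} and Sierpi\'nski \cite{Sier} used for practical numbers. A step of this kind with $h=1$ also occurs in the proof of \cite[Theorem 3.1]{His}.

\begin{lma}\label{lift}
Let $h,H>0$ and suppose that $a+[0,H)\subset S(m)+[0,h)$. If $k$ is squarefree, coprime to $m$, and has no prime factor larger than $H/h$, then
\[
a\sigma(k)+[0,kH)\subset S(km)+[0,h).
\]
\end{lma}

\begin{proof}
First let $k=q$ be prime. Using Example~\ref{split}, the hypothesis with $H\ge qh$, and then the hypothesis again, we get
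\begin{align*}
S(qm)+[0,h)&=qS(m)+S(m)+[0,h)\\
&\supset qS(m)+a+[0,qh)\\
&=a+q\bigl(S(m)+[0,h)\bigr)\\
&\supset (q+1)a+[0,qH).
\end{align*}
This step does not decrease $H/h$, so we may repeat it for each prime factor of~$k$.
\end{proof}

The next lemma supplies the consecutive integers.

\begin{lma}\label{block}
Let $x\ge7$ be an integer, and let $U$ be a product of $t\ge3x^{3/4}$ distinct primes in $(x/2,x]$. Then $S(U)$ contains $x$ consecutive positive integers.
\end{lma}

\begin{proof}
Let $e_1<e_2<\cdots$ be the $\binom t2$ divisors of $U$ with exactly two prime factors, and form the disjoint pairs $(e_1,e_2),(e_3,e_4),\dots$. Since $x^{3/4}>4$, the number of pairs is at least
\[
\frac{t^2-t-2}{4}\ge\frac{9x^{3/2}-3x^{3/4}-2}{4}\ge2x^{3/2}.
\]
The differences $e_{2i}-e_{2i-1}$ are positive integers with sum less than $x^2$, so fewer than $x^{3/2}$ of them exceed $\sqrt x$. Thus more than $x^{3/2}$ of them are at most $\sqrt x$, and some $x$ pairs have a common difference $g\le\sqrt x$. Let $b>0$ be the sum of the smaller members of these $x$ pairs. Choosing one member from each of them, we obtain each of the sums
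\begin{equation}\label{ap}
b,\ b+g,\ b+2g,\ \dots,\ b+xg.
\end{equation}

Now take $g-1$ of the $t$ prime factors of $U$. They exceed $x/2>g$, so they are coprime to $g$. Their subset sums cover all residues modulo $g$, by the usual argument: adjoining a prime $p$ replaces the set $X$ of residues already covered by $X\cup(X+p)$, which is larger than $X$ unless $X$ is all of $\mathbb Z/g\mathbb Z$.

Let $z$ be an integer with $b+(g-1)x\le z\le b+gx$. Choose a subset sum $r$ of these primes with $r\equiv z-b\pmod g$. Since $0\le r\le(g-1)x$, the number $z-r$ appears in \eqref{ap}. Here $r$ is a sum of primes and $z-r$ is a sum of products of two primes, so no divisor is used twice and $z\in S(U)$.
\end{proof}

The last lemma supplies the short gaps. It is the familiar argument for complete sequences; compare \cite{Brown} and \cite[Lemma 3.1]{His}.

\begin{lma}\label{gaps}
Let $x\ge2$, and let $V$ be a natural number such that
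\begin{equation}\label{tail}
\sum_{e\mid V,\ e>d}\frac1e\ge\frac1d\qquad\text{for every divisor $d\le x/2$ of $V$.}
\end{equation}
Then $[0,2V)\subset S(V)+[0,2V/x)$.
\end{lma}

\begin{proof}
Put $h=2V/x$. If a divisor $c$ of $V$ exceeds $h$, then \eqref{tail} with $d=V/c$, multiplied by $V$, shows that $c$ is at most the sum of the smaller divisors of $V$. So every divisor is at most $h$ plus the sum of the smaller ones. Starting from $[0,h)$ and applying Example~\ref{extend} to the divisors in increasing order, we obtain $S(V)+[0,h)=[0,h+\sigma(V))$. Finally, \eqref{tail} with $d=1$ says that $\sigma(V)\ge2V$.
\end{proof}

\section{Proof of the main theorem}

\begin{thm}\label{primes}
Let $L\ge3$ be an integer, and let $\pset$ be a finite set of primes larger than $L$ such that
\[
\sum_{p\in\pset}\frac1p\ge\log2+50L^{-1/4}.
\]
Then the product of the primes in $\pset$ is semiperfect.
\end{thm}

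\begin{proof}
(I) \emph{Choice of $x$.} For $y\ge L$ put $R(y)=\sum_{p\in\pset,\,p\le y}1/p$. The function $R(y)+50y^{-1/4}$ is right-continuous and decreases except for jumps at the points of $\pset$. So it attains its maximum on $[L,\infty)$ at some $x\in\pset\cup\{L\}$. Comparing its value at $x$ with its values at $\max\pset$ and at an arbitrary $y\ge L$ gives
\begin{align}
R(x)&>\log2+50L^{-1/4}-50x^{-1/4},\label{total}\\
R(x)-R(y)&\ge50y^{-1/4}-50x^{-1/4}.\label{record}
\end{align}
By \eqref{total} we have $R(x)>\log2>\sum_{L<k\le2L}1/k$. Hence $x>2L$ and $x\in\pset$. In particular $x\ge7$ and $x^{3/4}>4$.

\medskip
(II) \emph{Choice of $U$ and $V$.} Taking $y=x/2$ in \eqref{record} gives $R(x)-R(x/2)>9x^{-1/4}$. Each prime in $(x/2,x]$ contributes less than $2/x$ to the left side, so $\pset$ has more than $4x^{3/4}$ elements in this interval. Let $U$ be the product of $\lceil3x^{3/4}\rceil$ of them, all different from $x$. Let $V$ be the product of the remaining primes of $\pset$ below $x$.

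We check that $V$ satisfies \eqref{tail}. The primes dividing $xU$ have reciprocal sum less than $(3x^{3/4}+2)\cdot2/x<7x^{-1/4}$. Also $57x^{-1/4}<48y^{-1/4}$ for $L\le y\le x/2$, because $(57/48)^4<2$. Therefore \eqref{record} and \eqref{total} give
\begin{align}
\sum_{p\mid V,\ p>y}\frac1p&>50y^{-1/4}-57x^{-1/4}>\frac1y\qquad(L\le y\le x/2),\label{Vtail}\\
\sum_{p\mid V}\frac1p&>\log2+50L^{-1/4}-57x^{-1/4}>\log2+\frac1L.\label{Vtotal}
\end{align}
Every divisor $d>1$ of $V$ exceeds $L$, so \eqref{Vtail} proves \eqref{tail} for $d>1$. The case $d=1$ follows from \eqref{Vtotal} and $\sum_{k>L}k^{-2}<1/L$, since
\[
\log\frac{\sigma(V)}V=\sum_{p\mid V}\log\Bigl(1+\frac1p\Bigr)\ge\sum_{p\mid V}\Bigl(\frac1p-\frac1{p^2}\Bigr)>\log2.
\]

\medskip
(III) \emph{The representation.} By Lemmas \ref{block} and \ref{gaps}, there is a positive integer $a\in S(U)$ such that
\[
a+[0,x)\subset S(U)+[0,1)\qquad\text{and}\qquad[0,2V)\subset S(V)+[0,2V/x).
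\]
In both inclusions the ratio $H/h$ equals $x$. So Lemma~\ref{lift} applies to the first with $k=V$ and to the second with $k=U$. Writing $W=UV$ and $A=a\sigma(V)$, we get
\begin{align}
A+[0,xV)&\subset S(W)+[0,1),\label{fine}\\
[0,2W)&\subset S(W)+[0,2V/x).\label{coarse}
\end{align}
Since $W$ is squarefree and its prime factors are less than $x$,
\[
0<A\le\sigma(U)\sigma(V)=\sigma(W)\le W\prod_{k=2}^{x-1}\Bigl(1+\frac1k\Bigr)=\frac{xW}2.
\]
Thus $W-A/x$ lies in $[0,2W)$, and \eqref{coarse} provides $s\in S(W)$ with
\[
0\le W-\frac Ax-s<\frac{2V}x.
\]
The integer $s'=xW-xs$ then lies in $A+[0,2V)$. So it is positive, and it belongs to $S(W)$ by \eqref{fine}. By Example~\ref{split}, the number $xW=xs+s'$ is semiperfect. It divides the product of the primes in $\pset$, and Lemma~\ref{multiple} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $n$ is not semiperfect, and let $L\ge3$ be an integer. By Theorem~\ref{primes} and Lemma~\ref{multiple}, the primes $p>L$ dividing $n$ have reciprocal sum less than $\log2+50L^{-1/4}$. Since $\sum_{k>L}\bigl(\frac1{k-1}-\frac1k\bigr)=\frac1L$, it follows that
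\begin{equation}\label{large}
\prod_{p\mid n,\ p>L}\frac p{p-1}\le\exp\Bigl(\sum_{p\mid n,\ p>L}\frac1{p-1}\Bigr)<2\exp\Bigl(50L^{-1/4}+\frac1L\Bigr).
\end{equation}
For the small primes we use the bound of Rosser and Schoenfeld \cite[(3.30)]{RS},
\begin{equation}\label{small}
\prod_{p\le L}\frac p{p-1}<e^\gamma\log L\,\Bigl(1+\frac1{(\log L)^2}\Bigr)\qquad(L>1),
\end{equation}
where $\gamma$ is Euler's constant. Take $L=10^{10}$. The right side of \eqref{large} is less than $2e^{0.16}<2.36$, and that of \eqref{small} is less than $1.7811\cdot23.026\cdot1.0019<41.1$. Hence
\[
\frac{\sigma(n)}n\le\prod_{p\mid n}\frac p{p-1}<41.1\cdot2.36<97.\qedhere
\]
\end{proof}

\begin{rmk}\label{rough}
If $n$ is not semiperfect and has no prime factor up to $L$, then \eqref{large} alone gives $\sigma(n)/n<2\exp(50L^{-1/4}+1/L)$. This bound tends to $2$ as $L\to\infty$, and its proof uses nothing about the distribution of primes.
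\end{rmk}

\end{document}
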